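\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}

\title{On the depth of extremal and almost extremal families\\ for the Kruskal--Katona theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The depth of a family of $k$-sets is the number of shadows one has to take to reach a copy of an initial segment of the colex order. Serra and Vena proved that the extremal families for the Kruskal--Katona theorem in $\binom{[n]}{k}$ have depth $O(\log\log n)$, and depth at most $4$ for almost all cardinalities.

We determine, for every cardinality, exactly which depths occur. The criterion is one identity for the Kruskal--Katona function. From it we obtain the asymptotic number of cardinalities that admit each depth; in particular $4$ can be replaced by $2$, and this is optimal. We also find the exact maximum depth for all $n$ and $k$.

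We then remove the assumption of extremality, by means of a sharp upper bound on the iterated shadows of an arbitrary family in terms of its first shadow.
\end{abstract}

\tableofcontents

\section{Introduction}

The Kruskal--Katona theorem \cite{katona,kruskal} tells how small the shadow of a family of $k$-sets can be. For $S\subseteq\binom{[n]}{k}$, let $\Delta^u(S)$ consist of the $(k-u)$-sets that lie in some member of $S$, and put $\Delta=\Delta^1$. In the \emph{colex order}, $X$ precedes $Y$ when the largest element of their symmetric difference is in $Y$. Let $I_k(m)$ be the family of the first $m$ sets of size $k$, and let $\partial_k^u(m)=|\Delta^u(I_k(m))|$, so that $\partial^u_k(0)=0$. We omit $u$ when it is $1$, and $k$ when it is clear. If $m=\sum_i\binom{a_i}{k-i}$ is the $k$-binomial decomposition of $m$, then $\partial^u_k(m)=\sum_i\binom{a_i}{k-i-u}$.

\begin{theorem}[Kruskal--Katona \cite{katona,kruskal}; F\"uredi--Griggs {\cite[Theorem~2.1]{fg}}]\label{thm:kk}
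A family $S$ of $m$ sets of size $k$ satisfies $|\Delta^u(S)|\ge\partial^u_k(m)$ for all $u$. Equality for $u=1$ implies equality for all $u$.
\end{theorem}

A nonempty family with $|\Delta(S)|=\partial(|S|)$ is \emph{extremal}. The \emph{depth} of $S$ is the least $t\ge0$ for which $\Delta^t(S)$ is isomorphic to an initial segment of the colex order. It is at most $k-1$. By work of F\"uredi and Griggs \cite{fg} and M\"ors \cite{mors} (see also \cite{sv1}), all extremal families of size $m$ have depth $0$ precisely when the $k$-binomial decomposition of $m$ has fewer than $k$ terms or $m+1$ is of the form $\binom ak$.

Larger depths were studied by Serra and Vena \cite{sv2}. They bounded the depth of an extremal family in $\binom{[n]}k$ by $\max\{\log_2\log_2n+4,5\}$ \cite[Theorem~5 and Section~6.5]{sv2}, using a necessary condition on $m$ in terms of the hypotenusal numbers \cite[Theorem~6]{sv2}. They also showed that the depth is at most $4$ for almost all $m$ \cite[Theorem~7]{sv2}, and gave an algorithm that decides in time $O(nk)$ whether a given depth occurs for a given $m$ \cite[Theorem~8]{sv2}. Our aim is to give the exact form of these results, and to extend the depth bound to all families.

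\subsection{Summary of the results}

For $1\le m\le\binom nk$, let $\{\alpha_1>\dots>\alpha_k\}$ be the last set of $I_k(m)$, so that $m=1+\sum_s\binom{\alpha_s-1}{k-s+1}$. Put $\alpha_0=n+1$. The \emph{gaps} of $m$ are
\[
g_s=\alpha_{s-1}-\alpha_s-1,\qquad 1\le s\le k .
\]

\begin{theorem}[Depths for every cardinality]\label{thm:main}
Let $1\le t\le k-1$ and $j=k-t+1$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Some extremal family of size $m$ in $\binom{[n]}k$ has depth exactly $t$.
\item Some extremal family of size $m$ in $\binom{[n]}k$ has depth at least $t$.
\item The gaps $g_j,\dots,g_k$ are positive, $g_2+\dots+g_j\ge2$, and
\begin{equation}\label{eq:crit}
\partial_k\left(m+\binom{N}{t-1}\right)=\partial_k(m)+\binom{N}{t-2}.
\end{equation}
Here $N=\alpha_j+\gamma-2$, where $\gamma$ is the first of the sums $g_j,\ g_j+g_{j-1},\ \dots$ that is at least $2$.
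\end{enumerate}
\end{theorem}

The case $t=1$, where $\binom N{-1}=0$, is the uniqueness theorem quoted above. Condition (iii) can be checked in time polynomial in $k$ and $\log n$.

The \emph{Hamilton numbers} $h_1,h_2,\ldots=2,3,5,11,47,923,\dots$ are defined by the power series identity
\begin{equation}\label{eq:ham}
\sum_{r\ge1}p^{r-1}(1-p)^{h_r}=1-\frac{p}{1-p},
\end{equation}
which goes back to Sylvester and Hammond \cite{sh}. We set $h_0=1$.

\begin{theorem}[Maximum depth]\label{thm:max}
For $t\ge1$, there is an extremal family of depth $t$ in $\binom{[n]}k$ if and only if $k>t$ and $n-k>h_{t-1}$.
\end{theorem}

The families attaining this bound are of the type used in \cite[Section~6.5]{sv2}. The corresponding computation for an ideal generated by two quadrics is due to Ananyan and Hochster \cite{ah}. They also show that $h_r+1\ge3\cdot2^{2^{r-3}}$ for $r\ge3$, so Theorem~\ref{thm:max} contains the bound $\log_2\log_2n+4$ for $n\ge2$.

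\begin{theorem}[Distribution of the depth]\label{thm:dens}
Fix $k\ge3$. Let $\pi_t(n)$ be the proportion of the integers $1\le m\le\binom nk$ that are the size of an extremal family of depth at least $t$. As $n\to\infty$ we have $\pi_2(n)\to1/2$ and
\[
\pi_t(n)\sim\binom{k}{t-2}\,2^{-\binom{t-1}{2}}\left(\frac{\ln n}{n}\right)^{t-2}\qquad(3\le t\le k-1).
\]
\end{theorem}

Thus, for almost all cardinalities, the second shadow of every extremal family is an initial segment. For the first shadow this holds for only half of the cardinalities.

Our last two results concern arbitrary families. For a nonempty family $S$ of $k$-sets, let
\[
e(S)=|\Delta(S)|-\partial_k(|S|-1).
\]
If $\alpha_k\ge2$, as happens for almost all $m$ when $k$ is fixed, then $\partial(m-1)=\partial(m)$ and $e(S)$ is the excess over the Kruskal--Katona bound.

\begin{theorem}[A reverse Kruskal--Katona inequality]\label{thm:rev}
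Every nonempty family $S$ of $k$-sets satisfies
\[
|\Delta^u(S)|\le\partial^u_k(|S|-1)+\binom{e(S)}{u}\qquad\text{for all }u\ge1 .
\]
\end{theorem}

For extremal $S$ this is the F\"uredi--Griggs part of Theorem~\ref{thm:kk}. The case $u=k-1$ relates the shadow to the support, a problem studied by M\"ors \cite{mors}. Example~\ref{ex:sharp} gives non-extremal families with equality for all $u$ at once.

\begin{theorem}[Depth of arbitrary families]\label{thm:all}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $n\ge2$, every nonempty $S\subseteq\binom{[n]}k$ has depth at most $e(S)+\log_2\log_2n+4$.
\item Fix $2\le e\le k-1$. For all but $o(n^k)$ values $m\le\binom nk$, the largest depth of a family $S\subseteq\binom{[n]}k$ with $|S|=m$ and $|\Delta(S)|\le\partial(m)+e$ is exactly $e$.
\end{enumerate}
\end{theorem}

By part (b) and Theorem~\ref{thm:max}, neither of the first two terms in (a) can be dropped. We have not been able to decide whether their sum can be replaced by their maximum plus a constant.

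\subsection{Organization of the paper}

Sections~\ref{sec:hyp} and~\ref{sec:balls} recast the hypergraph representation and the hypotenusal process of \cite{sv2} in terms of generating functions. The underlying ideas are from \cite{sv2}, but we prove what we use. Theorems~\ref{thm:main}, \ref{thm:max} and~\ref{thm:dens} are proved in Sections~\ref{sec:main}, \ref{sec:max} and~\ref{sec:dens}. Section~\ref{sec:all} contains the proofs of Theorems~\ref{thm:rev} and~\ref{thm:all}.

\section{The hypergraph of a family and its generating function}\label{sec:hyp}

Here a \emph{hypergraph} $H$ is an antichain of nonempty subsets of $[n]$ of size at most $k$. A set is \emph{free} if it contains no edge. We write $H^{(s)}$ for the edges of size at most $s$, and call $E=(E_1,\dots,E_k)$, with $E_s=|H^{(s)}|$, the \emph{counting sequence}. As in \cite[Section~4]{sv2}, $H(S)$ consists of the minimal sets of size at most $k$ that lie in no member of $S$. Its free $s$-sets form $\Delta^{k-s}(S)$, whose hypergraph is $H(S)^{(s)}$.

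We compute in $\Z[p]/(p^{k+1})$ and put $q=1-p$. Form a random subset of $[n]$ by taking each element independently with probability $p$, and let $Q_H$ be the probability that it is not free. The coordinates of $Q_H$ in the basis $p^sq^{n-s}$, $0\le s\le k$, are the numbers of non-free $s$-sets. If the edges are listed as $A_1,A_2,\dots$ by nondecreasing size, then
\begin{equation}\label{eq:Q}
Q_H=\sum_l p^{|A_l|}\phi_l,
\end{equation}
where $\phi_l$ is the probability that the random set contains none of the sets $A_r\setminus A_l$ with $r<l$.

For $v\in\Z^k$, with the convention $v_0=0$, define
\[
\Phi(v)=\sum_{s=1}^kp^{s-1}(q^{v_{s-1}}-q^{v_s}).
\]
Call $v$ \emph{monotone} if $0\le v_1\le\dots\le v_k$. We shall often use
\begin{equation}\label{eq:geo}
q^b-q^c=p(q^b+\dots+q^{c-1})\qquad(b\le c).
\end{equation}
It shows that $\Phi(E)=\sum_lp^{|A_l|}q^{l-1}$. Collecting the terms that involve each coordinate gives
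\begin{equation}\label{eq:diff}
\Phi(w)-\Phi(v)=\sum_{s=1}^kp^{s-1}(q^{v_s+1}-q^{w_s+1}).
\end{equation}
If $v$ and $w$ agree before position $s$, this is $(w_s-v_s)p^s$ modulo $p^{s+1}$. Hence $\Phi$ is a bijection from $\Z^k$ onto the multiples of $p$.

A list of edges $A_1,\dots,A_r$ is \emph{nested} if $A_l=C_l\cup\{y_l\}$, where $C_1\subseteq\dots\subseteq C_r$ and the \emph{petals} $y_l$ are distinct and lie outside $C_r$. A hypergraph is nested if its edges can be so listed. Then $\phi_l=q^{l-1}$ and $Q_H=\Phi(E)$, and $E$ determines $H$ up to isomorphism.

\begin{observation}\label{obs:ext}
Let $A_1,\dots,A_r$ be nested and let $A$ be another edge. If $A_r\setminus A=\{x\}$ and $x$ lies in none of $A_1,\dots,A_{r-1}$, then $A_1,\dots,A_r,A$ is nested. This applies when the sets $A_l\setminus A$, $l\le r$, are distinct singletons.
\end{observation}

\begin{proof}
We may redefine $y_r=x$ and $C_r=A_r\setminus\{x\}$. Since $H$ is an antichain, $A$ properly contains $C_r$ and contains no petal. Take any element of $A\setminus C_r$ as its petal.
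\end{proof}

The family $\Delta^{k-s}(I_k(m))$ is the initial segment ending in $\{\alpha_1,\dots,\alpha_s\}$. So the hypergraph $H_m$ of $I_k(m)$ has the edges
\[
\{\alpha_1,\dots,\alpha_{s-1},y\},\qquad \alpha_s<y<\alpha_{s-1},\quad 1\le s\le k.
\]
We list them by decreasing $y$, and this list is nested. The counting sequence $w=w(m)$ is given by
\[
w_s=g_1+\dots+g_s=n+1-s-\alpha_s .
\]
The sequences $w(m)$ are exactly the monotone ones with $w_k\le n-k$.

\begin{lemma}\label{lem:dict}
A hypergraph $H$ equals $H(S)$ for an extremal family $S$ of size $m$ if and only if $Q_H=\Phi(w(m))$. In that case:
\begin{enumerate}[label=(\alph*)]
\item if $H^{(s-1)}$ is nested, then $E_r=w_r$ for $r\le s$;
\item $\Delta^{k-s}(S)$ is isomorphic to an initial segment if and only if $H^{(s)}$ is nested.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity says that $H$ has $\partial^u(m)$ free sets of size $k-u$ for every $u$. If $S$ is extremal, this holds for $H(S)$ by Theorem~\ref{thm:kk}. Conversely, suppose that it holds, and let $S$ consist of the free $k$-sets. The members of $\Delta^u(S)$ are free, and by Theorem~\ref{thm:kk} they exhaust the free sets of their size. So $S$ is extremal and $H=H(S)$.

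In (a), equation \eqref{eq:Q} gives $Q_H\equiv\Phi(E)$ modulo $p^{s+1}$, and the claim follows from \eqref{eq:diff}. If $H^{(s)}$ is nested, then (a) shows that it is isomorphic to $H_m^{(s)}$. Since initial segments have nested hypergraphs, this proves (b).
\end{proof}

\section{An algebraic form of the hypotenusal process}\label{sec:balls}

Borrowing the language of \cite[Section~5]{sv2}, we call $p^sq^c$, with $s\ge1$ and $c\ge0$, a \emph{ball} with \emph{delay} $s$ and \emph{position} $c$. Balls with delay greater than $k$ are zero. For monotone $v$, let $\B(v)$ be the set of sums of balls $p^sq^c$ with $c\le v_s$; repetitions and the empty sum are allowed. Let $\B_c$ be the set of sums of balls with position at most $c$. By \eqref{eq:geo}, $q^b+\B_b\subseteq q^c+\B_c$ for $0\le b\le c$.

\begin{lemma}[Absorption]\label{lem:abs}
Let $v$ be monotone and let $Z\in\B(v)$ have $z_s$ balls of delay $s$. Then $\Phi(v)+Z=\Phi(w)$, where $w_s-w_{s-1}\ge v_s-v_{s-1}+z_s$ for $1\le s\le k$. In particular, $w$ is monotone and $w\ge v$.
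\end{lemma}

\begin{proof}
Take a ball $p^sq^c$ of least delay. Let $v^+$ arise from $v$ by adding $1$ to $v_s,\dots,v_k$. We have $\Phi(v^+)-\Phi(v)=\sum_{r\ge s}p^rq^{v_r+1}$ by \eqref{eq:diff}, and $p^sq^c=\sum_{r\ge s}p^rq^{c+1}$. Therefore
\begin{equation}\label{eq:step}
\Phi(v)+p^sq^c=\Phi(v^+)+\sum_{r=s}^kp^r(q^{c+1}-q^{v_r+1})
=\Phi(v^+)+\sum_{r=s}^k\ \sum_{l=c+1}^{v_r}p^{r+1}q^l .
\end{equation}
The new balls lie in $\B(v^+)$ and have delay greater than $s$, so repeating this step eventually removes all balls. The step raises $v_s-v_{s-1}$ by one and preserves the other differences.
\end{proof}

The next lemma takes the place of the rooted trees of \cite[Section~4.2]{sv2}.

\begin{lemma}\label{lem:tree}
Let $\phi$ be the probability that the random set contains none of the nonempty sets $G_1,\dots,G_c$, which need not be distinct.
\begin{enumerate}[label=(\alph*)]
\item $\phi\in q^c+\B_c$.
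\item If some $G_l$ is covered by the other sets, then $\phi\in q^{c-1}+\B_{c-1}$.
\item If the sets are not distinct singletons, then $\phi\in q^c+pq^c+\B_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioning on an element $x$ of the union gives
\begin{equation}\label{eq:cond}
\phi=q\phi^-+p\phi^+ .
\end{equation}
Here $\phi^-$ refers to the sets that avoid $x$, of which there are at most $c-1$. The term $\phi^+$ refers to the sets $G_l\setminus\{x\}$, and is $0$ if one of them is empty. Part (a) follows by induction on the size of the union.

For (b) take $x\in G_l$. At most $c-2$ sets avoid $x$, so (a) gives $q\phi^-\in q^{c-1}+\B_{c-1}$. Also $\phi^+$ is zero or satisfies (b) by induction.

For (c), if (b) applies we use $q^{c-1}=q^c+pq^c+p^2q^{c-1}$. Otherwise each set has an element that lies in no other set, and some set has size at least $2$. Let $x$ be such an element of such a set. Then no set equals $\{x\}$, and (a) applies to both terms of \eqref{eq:cond}.
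\end{proof}

\section{Extremal families with prescribed depth: proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $m$ and let $w=w(m)$. Call $j$ \emph{eligible} if $g_j,\dots,g_k\ge1$ and $g_2+\dots+g_j\ge2$. For such $j$, let $i\in[2,j]$ be the largest index with $g_i+\dots+g_j\ge2$, and put $b=w_{i-1}+1$. Then $g_i\ge1$ and
\[
\gamma=w_j-b+1\ge2,\qquad N=n-j-b .
\]
We add a fourth condition to Theorem~\ref{thm:main}.
\begin{enumerate}[label=(\roman*),start=4]
\item \emph{The index $j$ is eligible, and the sequence $v$ defined by $\Phi(v)=\Phi(w)-p^jq^b$ is monotone.}
\end{enumerate}
Whether or not $v$ is monotone, it satisfies $v_s=w_s$ for $s<j$ and $v_j=w_j-1\ge b$. As (i) implies (ii), it is enough to prove (ii)$\Rightarrow$(iv)$\Rightarrow$(iii)$\Rightarrow$(i). The two cases in the first implication, and the two constructions in the last, are modelled on cases and Constructions A and B of \cite[Sections~4.3 and~7]{sv2}.

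\subsection{Necessity}

\begin{proof}[Proof that (ii) implies (iv)]
Let $H$ be the hypergraph of the family, and let $j_0$ be least such that $H^{(j_0)}$ is not nested. By Lemma~\ref{lem:dict}, $j_0\le j$ and $E_s=w_s$ for $s\le j_0$. Put $M=E_{j_0}$. Choose a longest nested list $A_1,\dots,A_r$ made of all edges of size less than $j_0$ and some edges of size $j_0$. Then $1\le r<M$. Complete it to a list of all edges by nondecreasing size. Observation~\ref{obs:ext} and Lemma~\ref{lem:tree}(c) give
\begin{equation}\label{eq:later}
\phi_l\in q^{l-1}+pq^{l-1}+\B_{l-1}\qquad(r<l\le M).
\end{equation}

By Observation~\ref{obs:ext} there is some $x\in C_r\setminus A_{r+1}$. Let $s_0=|A_r|\ge2$ and $c=w_{s_0-1}+1\le r$. All edges of size $s_0$ among $A_1,\dots,A_r$ contain $x$, so at most $c-1$ of these $r$ edges avoid it. Conditioning on $x$ as in \eqref{eq:cond}, we get
\begin{equation}\label{eq:first}
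\phi_{r+1}\in q^c+p\phi^++\B_r,\qquad p\phi^+\in\B_r .
\end{equation}
It follows that $\phi_{r+1}\in q^r+pq^c+\B_r$: use \eqref{eq:first} and \eqref{eq:geo} if $c<r$, and \eqref{eq:later} if $c=r$. Applying Lemma~\ref{lem:tree}(a) to the other terms of \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:oneball}
\Phi(w)\in\Phi(E)+p^{j_0+1}q^c+\B(E).
\end{equation}
For $j_0<a\le k+1$ we have
\begin{equation}\label{eq:push}
p^{j_0+1}q^c=p^aq^c+\sum_{j_0<s<a}p^sq^{c+1},
\end{equation}
and the sum lies in $\B(E)$ because $c<M$. With $a=k+1$, Lemma~\ref{lem:abs} shows that $g_s\ge1$ for $s>j_0$. The edges $A_r$ and $A_{r+1}$ show that $g_{j_0}\ge1$ and $g_{s_0}+\dots+g_{j_0}\ge2$. Hence $j$ is eligible, $i\ge s_0$, and $b\ge c$.

We claim that, for some monotone $E'$,
\begin{equation}\label{eq:claim}
\Phi(w)\in\Phi(E')+p^jq^c+\B(E').
\end{equation}
For $j>j_0$ this follows from \eqref{eq:oneball} and \eqref{eq:push}, with $E'=E$. For $j=j_0$ there are two cases.

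\medskip\noindent\emph{Case A: $A_a\setminus A_{r+1}=\{x\}$ for some $a\le r$.}
If $A_r$ were the only one of $A_1,\dots,A_r$ to contain $x$, then $a=r$ and Observation~\ref{obs:ext} would extend the list. So $x$ lies in two of them, and $A_a$ is covered by the other edges among $A_1,\dots,A_{r+1}$. By Lemma~\ref{lem:tree}(b), $\phi_l\in q^{l-2}+\B_{l-2}$ for all $l\ge r+2$. Together with \eqref{eq:first}, this gives \eqref{eq:claim}, where $E'$ is the counting sequence of $H\setminus\{A_{r+1}\}$.

\medskip\noindent\emph{Case B: there is no such $a$.}
Now $\phi^+\in q^r+\B_r$. Adding \eqref{eq:first} to \eqref{eq:later} for $r+2\le l\le M$, and using $pq^{l-2}+q^{l-1}=q^{l-2}$, we find
\[
\sum_{l=r+1}^M\phi_l\in q^c+\sum_{l=r+1}^{M-1}q^{l-1}+pq^{M-1}+\B_{M-1}.
\]
With Lemma~\ref{lem:tree}(a) for $l>M$, this gives \eqref{eq:claim}, where $E'$ is $E$ with only its $j$-th entry lowered by one. That is, $E'$ counts $A_M$ as if it had size $j+1$.

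\medskip
By \eqref{eq:claim} and Lemma~\ref{lem:abs}, $\Phi(w)-p^jq^c=\Phi(v')$ with $v'$ monotone. As $v'_{i-1}=w_{i-1}=b-1$, we have $p^j(q^c-q^b)\in\B(v')$. A second application of Lemma~\ref{lem:abs} gives (iv).
\end{proof}

\begin{proof}[Proof that (iv) implies (iii)]
Since $b\le v_j$, Lemma~\ref{lem:abs} gives $v\le w$. So $v=w(m')$ for some $m'$. We have $p^jq^b=\sum_s\binom N{s-j}p^sq^{n-s}$. Comparing the coordinates $s=k$ and $s=k-1$ in $\Phi(w)=\Phi(v)+p^jq^b$ gives $m'=m+\binom N{t-1}$ and $\partial(m')=\partial(m)+\binom N{t-2}$.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof that (iii) implies (i)]
Put $m'=m+\binom N{t-1}$. The $b$-th edge of $H_m$ is
\[
A_b=\{\alpha_1,\dots,\alpha_{i-1},\alpha_{i-1}-1\}.
\]
The next edge has some size $s\le j$. The number of $k$-sets that contain it and no earlier edge is $\binom{n-s-b}{k-s}\ge\binom N{t-1}$. So the initial segment formed by the $k$-sets containing none of the first $b$ edges has at least $m'$ members. It follows that the $m'$-th set $\{\alpha'_1>\dots>\alpha'_k\}$ has $\alpha'_r=\alpha_r$ for $r<i$ and $\alpha'_i<\alpha_{i-1}-1$. In other words, $H_{m'}$ and $H_m$ have the same first $b$ edges.

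Consider the set
\[
B=\{\alpha_1,\dots,\alpha_{i-2}\}\cup[N+1,\alpha_{i-1}-1].
\]
It has size $j$, since $\alpha_{i-1}-1-N=j-i+2$. A superset of $B$ is free in $H_{m'}$ exactly when it avoids $\alpha_{i-1}$ and the first $b-1$ petals. The only edge of $H_{m'}$ through $\alpha_{i-1}-1$ is $A_b$, so no edge contains $B$. Thus $H=H_{m'}\cup\{B\}$ is a hypergraph, and
\[
Q_H=\Phi(w(m'))+p^jq^b .
\]
By \eqref{eq:crit}, $H$ has $m$ free $k$-sets and $\partial(m)$ free $(k-1)$-sets. So its free $k$-sets form an extremal family $S$.

We check that $H=H(S)$. Let $Y$ be free in $H$, with $|Y|\le k$, and let $X$ be the first $k$-set containing $Y$. Then $X\in I_k(m')$. If $B\subseteq X$, then $X\setminus Y$ has an element greater than $N$, so $[N]\subseteq X$. This is impossible, since $N+j=n-b>n-w_j\ge k$. Hence $X\in S$, as required.

By Lemma~\ref{lem:dict}, $Q_H=\Phi(w)$, so $w(m')$ is the sequence $v$ of (iv). In particular, $H_{m'}$ has $\gamma-1$ edges of size $i$. Note that $H^{(j-1)}$ is nested.

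Suppose that $\gamma\ge3$. Then $A_b$ is covered by $B$ and another edge of size $i$. So $H^{(j)}$ is not nested, and $S$ has depth $t$.

Suppose that $\gamma=2$, so $v_j=b$. Let $A=\{\alpha'_1,\dots,\alpha'_j,\alpha'_j-1\}$, noting that $\alpha'_j=\alpha_j+1\ge2$. If $j<k$, then \eqref{eq:diff} gives $v_{j+1}=w_{j+1}-1$. Hence $v_{j+1}-v_j=g_{j+1}\ge1$, and $A$ is an edge of $H_{m'}$. Put
\[
B'=A\setminus\{\alpha_{i-1}\},\qquad H'=(H_{m'}\setminus\{A\})\cup\{B'\}.
\]
A superset of $B'$ of size at most $k$ is again free in $H_{m'}$ exactly when it avoids $\alpha_{i-1}$ and the first $b-1$ petals. No other edge of $H'$ contains $\alpha'_j-1$. So $H'$ is a hypergraph with $Q_{H'}=Q_H$, and it belongs to an extremal family of size $m$. We have $|A_b|\le|B'|$ and $|A_b\setminus B'|=2$, which cannot happen in a nested hypergraph. The edges of size less than $j$ are unchanged, so this family has depth $t$.
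\end{proof}

\section{Hamilton numbers and proof of Theorem~\ref{thm:max}}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $S$ be extremal of depth $t$. Then $t<k$. We use the notation of the proof that (ii) implies (iv), with $j=j_0=k-t+1$ and $M=E_j\ge2$. By \eqref{eq:oneball} and \eqref{eq:geo},
\begin{equation}\label{eq:least}
\Phi(w)\in\Phi(E^\circ)+p^{j+1}q^{M-1}+\sum_{l>M}p^{|A_l|}q^{l-1}+\B(E),
\end{equation}
where $E^\circ$ is the counting sequence of $H^{(j)}$. Let $w^\circ$ agree with $E^\circ$ before position $j$, and put $w^\circ_{j+r}=M-1+h_r$ for $r\ge0$. By \eqref{eq:diff} and \eqref{eq:ham},
\begin{equation}\label{eq:wcirc}
\Phi(w^\circ)-\Phi(E^\circ)=p^jq^M\sum_{r\ge1}p^{r-1}(q-q^{h_r})=p^{j+1}q^{M-1}.
\end{equation}
So $w^\circ$ is monotone and $w^\circ\ge E^\circ$, by Lemma~\ref{lem:abs}.

Starting from $w^\circ$, absorb the balls $p^{|A_l|}q^{l-1}$ of \eqref{eq:least} in order. This is allowed because, when the turn of $A_l$ comes, the current sequence dominates the counting sequence of $A_1,\dots,A_{l-1}$. At the end it dominates $E$, so the remaining balls can be absorbed too. Hence $n-k\ge w_k\ge w^\circ_k\ge h_{t-1}+1$.

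Conversely, let $k>t$ and $n-k>h_{t-1}$, and put $j=k-t+1$. Let $H$ consist of two disjoint edges, of sizes $2$ and $j$. Then $Q_H=p^2+p^jq+p^{j+1}q$. By \eqref{eq:wcirc} with $M=2$, this is $\Phi(w^\circ)$ for a monotone $w^\circ$ with $w^\circ_k=h_{t-1}+1\le n-k$. By Lemma~\ref{lem:dict}, $H$ is the hypergraph of an extremal family of depth $t$.
\end{proof}

\section{On counting cardinalities: proof of Theorem~\ref{thm:dens}}\label{sec:dens}

Let $j<k$ be eligible, define $v$ as in (iv), and put $D_s=w_s-v_s$. Then $D_j=1$, and $D_{j+1}=\gamma-1$ by \eqref{eq:diff}. Condition (iv) reads
\begin{equation}\label{eq:gaps}
g_{s+1}\ge D_{s+1}-D_s\qquad(j\le s<k).
\end{equation}

\begin{lemma}\label{lem:growth}
If $j<s<k$ and $v_1\le\dots\le v_s$, then $D_s\ge1$ and
\[
\sum_{a=0}^{D_s-1}\max\{g_s-a,0\}\le D_{s+1}-D_s\le D_s(w_s-b).
\]
\end{lemma}

\begin{proof}
Work modulo $p^{s+2}$, where the terms of \eqref{eq:step} with index $r>s$ vanish. Starting from $\Phi(v)+p^jq^b=\Phi(w)$, apply \eqref{eq:step} until all remaining balls have delay $s+1$. The first $s$ entries of the sequence are then those of $w$. So $D_s$ balls have been absorbed, and $D_{s+1}-D_s$ remain.

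Each absorbed ball has a position $c$ with $b\le c<w_{s-1}$. This is clear for the first ball. A later ball of delay $r+1\le s$ has a greater position than its parent. That position is at most the $r$-th entry just before one of its increments, hence less than $w_r$.

Just before the successive absorptions, the $s$-th entry equals $w_s-1-a$ for $a=D_s-1,\dots,0$. The corresponding step creates $w_s-1-a-c$ balls of delay $s+1$. This number lies between $\max\{g_s-a,0\}$ and $w_s-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
The integers $1\le m\le\binom nk$ correspond bijectively to the nonnegative integer vectors $(g_1,\dots,g_k)$ with sum at most $n-k$. For $t=2$ and $g_{k-1}\ge3$, condition (iv) is $g_k\ge g_{k-1}-2$. Symmetry between the two gaps gives $\pi_2(n)\to1/2$.

Let $t\ge3$, and put $P_s=g_j\cdots g_s$. Assume (iv), and let $\mu_s=\min\{D_s,g_s\}$. Then $\mu_{j+1}\ge\max\{1,\gamma-2\}\ge g_j/3$. For $j<s<k$, Lemma~\ref{lem:growth} and \eqref{eq:gaps} give $\mu_{s+1}\ge D_{s+1}-D_s\ge g_s\mu_s/2$. So (iv) implies
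\begin{equation}\label{eq:nec}
g_{s+1}\ge3^{-k}P_s\qquad(j\le s<k).
\end{equation}

Call a tuple of positive integers \emph{$\lambda$-sparse} if each entry is at least $\lambda$ times the product of the earlier ones, the empty product being $1$. Let $R_r^\lambda(y)$ count the $\lambda$-sparse $r$-tuples with product at most $y$. For every fixed $\lambda>0$,
\begin{equation}\label{eq:R}
R^\lambda_r(y)\sim V_r\,y(\ln y)^{r-1},\qquad V_r=\frac{2^{-\binom r2}}{(r-1)!}.
\end{equation}
This is clear for $r=1$. A sparse $r$-tuple with product $P$ has $y/P+O_\lambda(P)$ extensions counted by $R^\lambda_{r+1}(y)$ if $P\le\sqrt{y/\lambda}$, and none otherwise. By induction and partial summation, the sum of $1/P$ over these tuples is asymptotic to $V_r(\frac12\ln y)^r/r$. The errors add up to $O_\lambda(y(\ln y)^{r-1})$. This proves \eqref{eq:R}.

Now fix a large $\lambda$; below, the constants implied by $O$ depend only on $k$. By \eqref{eq:nec} and \eqref{eq:R}, the number of $m$ that satisfy (iv) and for which $(g_j,\dots,g_{k-1})$ is not $\lambda$-sparse is at most
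\[
n^j\left(R_{t-1}^{3^{-k}}(3^kn)-R_{t-1}^{\lambda}(3^kn)\right)=o\left(n^{j+1}(\ln n)^{t-2}\right).
\]

Suppose that $(g_j,\dots,g_{k-1})$ is $\lambda$-sparse and $g_k\ge1$. Then $\gamma=g_j$, and $w_s-b=(1+O(1/\lambda))g_s$ for $j\le s<k$. By induction on $s$, both $D_{s+1}$ and $D_{s+1}-D_s$ equal $(1+O(1/\lambda))P_s$. Indeed, the previous steps give $D_s=O(g_s/\lambda)$ and $v_1\le\dots\le v_s$, so Lemma~\ref{lem:growth} applies. Thus all inequalities in \eqref{eq:gaps} hold except possibly the last, which reads $g_k\ge(1+O(1/\lambda))P_{k-1}$.

When it holds, $g_j+\dots+g_{k-1}=O(n/\lambda)$, because this tuple has at least two entries. There are then $(n-g_k)^{j-1}/(j-1)!+O(n^{j-1}/\lambda)$ choices for $g_1,\dots,g_{j-1}$, if $n$ is large. By \eqref{eq:R}, the number of $m$ satisfying (iv) is therefore $1+O(1/\lambda)+o(1)$ times
\[
V_{t-1}(\ln n)^{t-2}\int_0^n y\,\frac{(n-y)^{j-1}}{(j-1)!}\,dy=V_{t-1}(\ln n)^{t-2}\frac{n^{j+1}}{(j+1)!}.
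\]
Divide by $\binom nk$, use $j+1=k-t+2$, and let $n$ and then $\lambda$ tend to infinity.
\end{proof}

\section{Families that are not extremal}\label{sec:all}

\subsection{The reverse inequality}

A \emph{ridge} of a $k$-set $X$ is a subset of size $k-1$. A subset of $X\in S$ is \emph{private} if it lies in no other member of $S$.

\begin{observation}\label{obs:priv}
If $X\in S$ has $y$ private ridges, then $y\le e(S)$, and deleting $X$ removes at most $\binom yu$ sets from $\Delta^u(S)$.
\end{observation}

\begin{proof}
The first claim is the Kruskal--Katona bound for $S\setminus\{X\}$. The second holds because a private $(k-u)$-set is the intersection of $u$ private ridges.
\end{proof}

Let $\rho_k(m)$ be the largest $\rho\ge0$ such that the last set $X$ of $I_k(m)$ contains $[\rho]$. The private subsets of $X$ in $I_k(m)$ are those containing $X\setminus[\rho]$, so
\begin{equation}\label{eq:rho}
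\partial^u_k(m)-\partial^u_k(m-1)=\binom{\rho_k(m)}u .
\end{equation}
For integers $c,d\ge0$, put $\beta_u(c,d)=\binom{c+d}u-\binom cu$. This is nondecreasing in both arguments, and
\[
\beta_u(c,d+d')=\beta_u(c,d)+\beta_u(c+d,d')\ge\beta_u(c,d)+\beta_u(c,d').
\]
By \eqref{eq:rho}, for a family with $|S|=m$ and $|\Delta(S)|=\partial(m)+\delta$, Theorem~\ref{thm:rev} says that
\begin{equation}\label{eq:beta}
|\Delta^u(S)|\le\partial^u(m)+\beta_u(\rho_k(m),\delta).
\end{equation}
The proof uses the compression of sections that goes back to Clements and Lindstr\"om \cite{cl}. We bound what one compression does to $\Delta^u$ in terms of what it does to $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
The cases $u=1$ and $u>k$ are trivial, so let $2\le u\le k$ and write $\beta=\beta_u$. We use induction on $n$, for all $k$ and $u$ together, and then on the sum of the colex ranks of the members of $S$. For $x\in[n]$ let
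\[
S_0=\{X\in S:x\notin X\},\qquad S_1=\{X\setminus\{x\}:x\in X\in S\}.
\]
Let $S'$ arise from $S$ by replacing $S_0,S_1$ with the initial segments $S'_0,S'_1$ on $[n]\setminus\{x\}$ of the same sizes $m_0,m_1$.

Suppose first that $S'=S$ for every $x$. If a non-member precedes a member, then each $x$ lies in exactly one of them, so they are complementary. Hence at most one member comes after the first non-member, and removing the last member of $S$ leaves an initial segment. Observation~\ref{obs:priv} then gives the result.

So fix $x$ with $S'\ne S$. We may assume $m_1\ge1$, as otherwise the induction on $n$ applies. Put
\[
e'=e(S'),\qquad\delta=|\Delta(S)|-|\Delta(S')|,\qquad\Theta=|\Delta^u(S)|-|\Delta^u(S')|.
\]
The theorem holds for $S'$, and $e(S)=e'+\delta$. It therefore suffices to prove $\Theta\le\beta(e',\delta)$. For every $r\ge1$,
\begin{align*}
|\Delta^r(S)|&=|\Delta^r(S_0)\cup\Delta^{r-1}(S_1)|+|\Delta^r(S_1)|,\\
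|\Delta^r(S')|&=\max\{\partial^r_k(m_0),\partial^{r-1}_{k-1}(m_1)\}+\partial^r_{k-1}(m_1).
\end{align*}
Let $\delta_a=|\Delta(S_a)|-|\Delta(S'_a)|$ for $a=0,1$. Let $\rho_1=\rho_{k-1}(m_1)$ and, if $m_0\ge1$, let $\rho_0=\rho_k(m_0)$. Finally, put
\[
z_0=|\Delta(S_0)\setminus S_1|,\qquad z_1=|S_1\setminus\Delta(S_0)|.
\]
We bound $|\Delta^u(S)|$ in two ways.

Each set in $\Delta^u(S_0)\setminus\Delta^{u-1}(S_1)$ is the intersection of $u$ members of $\Delta(S_0)\setminus S_1$. Applying \eqref{eq:beta} to $S_1$ with $u$ and with $u-1$, and using Pascal's rule, we get
\begin{equation}\label{eq:I}
|\Delta^u(S)|\le\partial^{u-1}_{k-1}(m_1)+\partial^u_{k-1}(m_1)+\beta(\rho_1+1,\delta_1)+\binom{z_0}u .
\end{equation}

Next, delete from $S_1$ the $z_1$ sets outside $\Delta(S_0)$, one at a time. Initially each has at most $e(S_1)=\rho_1+\delta_1$ private ridges. Two sets share at most one ridge, so each deletion raises this bound by at most one. By Observation~\ref{obs:priv},
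\[
|\Delta^{u-1}(S_1)\setminus\Delta^u(S_0)|\le\sum_{a=0}^{z_1-1}\binom{\rho_1+\delta_1+a}{u-1}=\beta(\rho_1+\delta_1,z_1).
\]
If $m_0\ge1$, applying \eqref{eq:beta} to $S_0$ and $S_1$ now gives
\begin{equation}\label{eq:II}
|\Delta^u(S)|\le\partial^u_k(m_0)+\partial^u_{k-1}(m_1)+\beta(\rho_0,\delta_0)+\beta(\rho_1,\delta_1+z_1).
\end{equation}

Let $c=\partial_k(m_0)-m_1$. Then $\delta=\delta_1+z_0$ if $c<0$, and $\delta=\delta_0+\delta_1+z_1$ if $c\ge0$. The last member of $S'$ containing $x$ has $\rho_1$ private ridges containing $x$, and one more private ridge if $c<0$. So $e'\ge\rho_1$, and $e'\ge\rho_1+1$ if $c<0$.

\medskip\noindent\emph{Case 1: $c<0$.}
By \eqref{eq:I}, $\Theta\le\beta(\rho_1+1,\delta_1)+\beta(0,z_0)\le\beta(e',\delta)$.

\medskip\noindent\emph{Case 2: $c\ge0$, and either $c\ge\rho_0$ or $\delta_0=0$.}
If $c\ge\rho_0$, the $\rho_0$ private ridges of the last member of $S'_0$ are not in $S'_1$. They are then private in $S'$, and $e'\ge\rho_0$. In both situations $\beta(\rho_0,\delta_0)\le\beta(e',\delta_0)$, so \eqref{eq:II} gives $\Theta\le\beta(e',\delta)$.

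\medskip\noindent\emph{Case 3: $0\le c<\rho_0$ and $\delta_0\ge1$.}
Identify $[n]\setminus\{x\}$ with $[n-1]$, and let $X$ be the last member of $S'_0$. The segment $\Delta(S'_0)$ ends with $X\setminus\{\rho_0\},\dots,X\setminus\{1\}$, and the last member of $S'_1$ is $X\setminus\{c+1\}$. Hence $\rho_1=c$ and, by \eqref{eq:rho},
\[
\partial^u_k(m_0)-\partial^{u-1}_{k-1}(m_1)=\sum_{a=0}^{c-1}\binom a{u-1}=\binom cu .
\]
Also $z_0=c+d$, where $d=\delta_0+z_1\ge1$. So \eqref{eq:I} gives
\[
\Theta\le\beta(c+1,\delta_1)+\beta(c,d)\le\beta(c+d,\delta_1)+\beta(c,d)=\beta(c,\delta)\le\beta(e',\delta).\qedhere
\]
\end{proof}

\begin{example}\label{ex:sharp}
Let $1\le e\le k-1$ and $s=k-e$. Let $\alpha_r$ and $g_r$ refer to $m-1$, and assume $g_s\ge1$. Form $S$ by adding to $I_k(m-1)$ the set $\{\alpha_1,\dots,\alpha_{s-1},\alpha_s+1\}\cup[e]$. This set contains exactly one edge of $H_{m-1}$, and that edge has size $s$. So $|\Delta^u(S)|=\partial^u(m-1)+\binom eu$ for all $u$, and Theorem~\ref{thm:rev} is tight. If also $g_{s+1}\ge e$, the initial segment of size $|\Delta^{e-1}(S)|=\partial^{e-1}(m-1)+e$ has a shadow of size $\partial^e(m-1)<|\Delta^e(S)|$. Then $S$ has depth at least $e$.
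\end{example}

\subsection{Depth of an arbitrary family}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $|S|=m$ and $e(S)\le e<k$. By Theorem~\ref{thm:rev},
\[
|\Delta^{e+1}(S)|\le\partial_k^{e+1}(m)\le\partial_{k-e}(|\Delta^e(S)|),
\]
so $\Delta^e(S)$ is extremal. Part (a) follows from the bound stated after Theorem~\ref{thm:max}; it is trivial if $e(S)\ge k$.

For (b), fix $\varepsilon>0$ and assume $g_1,\dots,g_k,\alpha_k\ge\varepsilon n$. This excludes a proportion $O_k(\varepsilon)$ of the values of $m$, so it is enough to treat these $m$ for large $n$. Implied constants may now depend on $k$ and $\varepsilon$. We have $\partial(m-1)=\partial(m)$, and Example~\ref{ex:sharp} provides a family of depth at least $e$.

Suppose that $|\Delta(S)|\le\partial(m)+e$ and that $S$ has depth greater than $e$. Let $H=H(S)$, $K_s=\Delta^{k-s}(S)$ and $f_s=|K_s|$. By Theorem~\ref{thm:rev}, $f_s=\partial^{k-s}(m)+O(1)$, so the $f_s$-th set of size $s$ is $\{\alpha_1,\dots,\alpha_{s-1},\alpha_s+O(1)\}$. Apply Lemma~\ref{lem:dict} to the extremal family $K_{k-e}$. It shows that there is a least $j$, with $2\le j\le k-e\le k-2$, for which $H^{(j)}$ is not nested, and that $H$ has $g_s+O(1)$ edges of each size $s\le j$. With $L=\alpha_j$ we get $|H^{(j)}|=n-L+O(1)$.

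Let $U_s(y)$ be the largest size of a family of $(s+1)$-sets whose shadow has at most $y$ members. By Theorem~\ref{thm:kk}, $U_s(y)-U_s(y-1)=\min Y-1$, where $Y$ is the $y$-th set of size $s$. It follows that $U_s(f_s)=f_{s+1}+O(n)$ for $s<k$. The edges of size $j+1$ have their ridges in $K_j$ and do not belong to $K_{j+1}$, so $|H^{(j+1)}|=O(n)$.

Let $B$ be an edge of size $j$. Call $y$ \emph{blocked} if $A\setminus B=\{y\}$ for some edge $A$; such an edge has size at most $j$. Let $d\ge L-O(1)$ be the number of unblocked vertices outside $B$, and add to $K_{j+1}$ the $d$ sets $B\cup\{y\}$ that they define. For two such vertices $y,z$, all ridges of $B\cup\{y,z\}$ lie in the enlarged family unless $A\setminus B=\{y,z\}$ for some $A\in H^{(j+1)}$. None of the sets $B\cup\{y,z\}$ is in $K_{j+2}$. Hence
\[
U_{j+1}(f_{j+1}+d)-U_{j+1}(f_{j+1})\ge d^2/2-O(n).
\]
On the other hand, consider the $d$ sets of size $j+1$ that follow the $f_{j+1}$-th one. Since $L,g_j\ge\varepsilon n$, their least elements run cyclically through $1,2,\dots,L+O(1)$. So the left side is at most $L^2/2+(d-L)L+O(n)$. Therefore $(d-L)^2=O(n)$, and the number of blocked vertices is $|H^{(j)}|-O(\sqrt n)$.

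This means that, apart from $O(\sqrt n)$ edges $A\in H^{(j)}$, the sets $A\setminus B$ are distinct singletons. So a vertex that lies in at least $\varepsilon n/3$ edges of $H^{(j)}$ lies in $B$. As $B$ was arbitrary, it lies in every edge of size $j$. This applies to the set $C$ of the $j-2$ vertices common to the edges of size $j-1$. All but $O(\sqrt n)$ edges of size $j$ meet the pair $B\setminus C$, so it also applies to one vertex of that pair. The edges of size $j$ thus share a $(j-1)$-set containing $C$. Then $H^{(j)}$ is nested, a contradiction.
\end{proof}

\end{document}
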